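# Penalty-Free Asymmetric Galerkin Methods for Plates and Polyharmonic Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that asymmetric interior penalty methods for $(-\Delta)^m u=f$ remain inf-sup stable when every penalty term is removed, provided the polynomial degree is large enough. For the clamped plate in any dimension $d$, the discontinuous (Baumann–Oden) method is stable on all shape-regular simplicial meshes with an interior vertex if and only if the degree is at least four. For general $m$, degree $2m+d(m-1)$ is sufficient and degree $2m$ is necessary. We also treat the $C^0$ method for plates, and Nitsche's method for $H^m$-conforming spaces, where the threshold $2m-1$ is sharp. All stable variants are quasi-optimal up to data oscillation, with no extra regularity of the solution.

## 1 Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz polytope with boundary $\Gamma$, and let $m\ge1$. Given $f\in L^2(\Omega)$, the polyharmonic Dirichlet problem asks for $u\in H_0^m(\Omega)$ such that
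$$(D^mu,D^mv)=(f,v)\qquad\forall\,v\in H_0^m(\Omega).\tag{1.1}$$
We study its discretization with the *penalty-free asymmetric* form
$$\mathsf a_h(u_h,v_h):=(D_h^mu_h,D_h^mv_h)-\mathsf b_h(u_h,v_h)+\mathsf b_h(v_h,u_h),\tag{1.2}$$
where
$$\mathsf b_h(v,w):=\sum_{F}\int_F\mathsf B_{n_F}(\{v\},[w]),\qquad \mathsf B_n(v,w):=\sum_{r=0}^{m-1}(-1)^{m-1-r}\,\partial_n\Delta^{m-1-r}D^rv:D^rw .$$
The first sum runs over all faces of the mesh. The average $\{\cdot\}$ and the jump $[\cdot]$ are taken after differentiation. For a space $W_h$ of piecewise polynomials, the method seeks $u_h\in W_h$ with
$$\mathsf a_h(u_h,v_h)=(f,v_h)\qquad\forall\,v_h\in W_h.\tag{1.3}$$
We have two kinds of problems in mind:

- the clamped Kirchhoff plate, $m=2$, for which $\mathsf B_n(v,w)=(D^2v\,n)\cdot\nabla w-(\partial_n\Delta v)\,w$;
- problems with $m\ge3$, which arise as principal parts of gradient-elastic plate models and phase field crystal models.

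### 1.1 Interior penalty methods

Integrating by parts $m$ times on a Lipschitz domain $T$ gives Green's formula
$$(D^mv,D^mw)_T=((-\Delta)^mv,w)_T+\int_{\partial T}\mathsf B_n(v,w).\tag{1.4}$$
It leads to the interior penalty forms
$$(D_h^mu_h,D_h^mv_h)-\mathsf b_h(u_h,v_h)-\theta\,\mathsf b_h(v_h,u_h)+\eta\sum_F\sum_{r<m}h_F^{2(r-m)+1}\int_F[D^ru_h]:[D^rv_h].$$
The symmetric form ($\theta=1$) is coercive for large $\eta$. The asymmetric form ($\theta=-1$) is coercive for $\eta>0$, with a constant that tends to zero with $\eta$.

The form (1.2) is the case $\theta=-1$, $\eta=0$. It satisfies $\mathsf a_h(v,v)=\|D_h^mv\|^2$, which vanishes for every piecewise polynomial of degree $m-1$. The question is whether (1.3) is nevertheless stable, and for which degrees.

### 1.2 Literature review

For $m=1$ and discontinuous elements, (1.3) is the method of Oden, Babuška and Baumann [18]. Rivière, Wheeler and Girault [19] proved optimal energy error estimates for degree at least two, and Larson and Niklasson [15] proved inf-sup stability in the plane. Linear elements admit a checkerboard mode [15, 7], which can be removed by adding bubbles [5]. For conforming elements, (1.3) is a variant of Nitsche's method [17]. It was analyzed by Burman [6], and then for elasticity in [2] and for the curl-curl operator by Yu [24]. All these results concern second-order operators.

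Interior penalty methods for plates go back to [1]. See [16, 11, 8] for discontinuous elements and [10, 4] for continuous ones. The analyses of their asymmetric versions assume a positive penalty [16, 22, 8, 21]. A large penalty can cause locking [25]. Parameters can be avoided by changing the method, for instance through weak derivatives of higher degree [23] or staggered mixed spaces [9].

The penalty-free asymmetric form has been used with splines for thin shells [13] and for rotation conditions on Kirchhoff plates [14]. The latter paper observes optimal rates and points out that an analysis in that setting is missing. We know of no stability result for (1.3) with $m\ge2$.

We borrow the following ideas. Testing with the solution plus a small multiple of a local lifting is the strategy of [15, 6]. As in [24], we lift only the part of the trace that comes from the kernel of the differential operator, and bound the rest by a trace Poincaré inequality. The error analysis follows Gudi's medius argument [12]. The main new work is the construction of the liftings.

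### 1.3 Outline

The table summarizes our results, with $k$ the polynomial degree.

| Space | Order | Uniformly stable | Not uniformly stable |
|---|---|---|---|
| discontinuous | $m=2$ | $k\ge4$; $k=3$ under an odd path condition | $k=2$; $k=3$ on bipartite meshes |
| discontinuous | any $m$ | $k\ge2m+d(m-1)$ | $k\le2m-1$ on bipartite meshes |
| continuous | $m=2$ | $k\ge d+2$; $k=3$ on red-refined planar meshes | $k=2$ on uniform planar meshes |
| $H^m$-conforming | any $m$ | local reproduction of degree $2m-1$, fine quasi-uniform meshes | total degree $k\le2m-2$ |

In the first three rows the inf-sup constant is also independent of $k$.

Section 2 collects preliminaries. Section 3 treats discontinuous elements and contains the main result, Theorem 3.8. Sections 4 and 5 treat continuous and conforming elements. Error estimates follow in Section 6, and Section 7 lists what remains open.

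## 2 Preliminaries

### 2.1 Notations

$D^rv$ is the tensor of all partial derivatives of order $r$, and the colon denotes full contraction. The subscript $h$ on a differential operator means that it acts elementwise. We write $(\cdot,\cdot)_S$ and $\|\cdot\|_S$ for the inner product and norm of $L^2(S)$, and drop $S$ if $S=\Omega$. The polynomials of total degree at most $k$ form the space $\mathcal P_k$.

Positive constants $c,C$ may depend on $m$, $\Omega$ and the shape-regularity parameter $\sigma$ below. Constants $C_k$ may also depend on $k$.

### 2.2 Finite element spaces

Let $\mathcal T_h$ be a face-to-face simplicial mesh of $\Omega$ with at least one interior vertex. Each closed element $T$ has diameter $h_T$ and barycenter $x_T$, and contains a ball of diameter $h_T/\sigma$. Put $h:=\max h_T$. Quasi-uniformity is assumed only in Section 5.

A face $F$ has diameter $h_F$ and barycenter $x_F$. If $F=T^+\cap T^-$, the normal $n_F$ points out of $T^+$, and $[v]=v^+-v^-$, $\{v\}=(v^++v^-)/2$. On $\Gamma$ the normal points outward and $[v]=\{v\}=v$.

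A *path* is a sequence of elements in which consecutive elements share a face. The patch $\omega_N(T)$ consists of the elements reached from $T$ in at most $N$ steps. We use the following standard facts about shape-regular meshes of Lipschitz domains:

- Any two elements are joined by a path, whose length can be bounded uniformly if they share a vertex.
- An element that touches $\Gamma$ is a bounded number of steps away from an element with a face on $\Gamma$.
- For fixed $N$, the patch $\omega_N(T)$ has boundedly many elements, all of size comparable to $h_T$.

Let $V_h^k$ be the space of discontinuous piecewise polynomials of degree at most $k$. For $v\in V_h^k$, we denote by $v_T\in\mathcal P_k$ the polynomial on $\mathbb R^d$ that equals $v$ on $T$. For piecewise $H^m$ functions define
$$\|v\|_h^2:=\|D_h^mv\|^2+\sum_F\sum_{r<m}h_F^{2(r-m)+1}\|[D^rv]\|_F^2,\qquad \|v\|_{m,T}^2:=\sum_{r\le m}h_T^{2(r-m)}\|D^rv\|_T^2 .$$
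The inf-sup constant of a subspace $W_h\subset V_h^k$ is
$$\beta(W_h):=\inf_{0\ne u\in W_h}\ \sup_{0\ne v\in W_h}\frac{\mathsf a_h(u,v)}{\|u\|_h\|v\|_h}.$$
We always take $k\ge m$ for the trial space. Let $\pi$ be the $L^2$ projection onto $V_h^{m-1}$. The following estimates are consequences of the trace, Poincaré and inverse inequalities and of scaling [3].

**Lemma 2.1** (trace and inverse inequalities). *For piecewise $H^m$ functions $w$ and for $v\in V_h^k$,*
$$\|w\|_h^2\le C\sum_T\|w\|_{m,T}^2,\qquad \|w-\pi w\|_h\le C\|D_h^mw\|,\tag{2.1}$$
$$|\mathsf b_h(v,w)|\le C_k\|D_h^mv\|\,\|w\|_h.\tag{2.2}$$
*For $p\in\mathcal P_k$, a face $F$ of $T$, and an element $T'$ touching $T$,*
$$\|p\|_{m,T'}\le C_k\|p\|_{m,T},\qquad \|p\|_{m,T}^2\le C_k\Big(\|D^mp\|_T^2+\sum_{r<m}h_F^{2(r-m)+1}\|D^rp\|_F^2\Big).\tag{2.3}$$

The second estimate in (2.1) is the trace Poincaré inequality that we need. It leaves only the jumps of $\pi u$ to be controlled.

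### 2.3 Smoothing

**Lemma 2.2** (a smoothing operator). *There is a linear map $\mathcal E:V_h^k\to H_0^m(\Omega)$ with $\sum_T\|v-\mathcal Ev\|_{m,T}^2\le C_k\|v\|_h^2$.*

*Proof.* The sum of the hat functions of the vertices of $T$ equals one on $T$. It vanishes on all elements disjoint from $T$, and on $\Gamma$ if $T\cap\Gamma=\emptyset$. Its Lipschitz constant on $\overline\Omega$ is at most $C/h_T$. Hence the $ch_T$-neighborhood of $T$ meets only elements touching $T$, and it misses $\Gamma$ if $T$ does.

Choose a smooth $\chi_T\ge0$ supported in this neighborhood, with $\chi_T=1$ on $T$ and $|D^r\chi_T|\le Ch_T^{-r}$ for $r\le m$. Put $\theta_T:=\chi_T/\sum_{T'}\chi_{T'}$. Let $\tilde v_T:=v_T$ if $T\cap\Gamma=\emptyset$, and $\tilde v_T:=0$ otherwise. Then $\mathcal Ev:=\sum_T\theta_T\tilde v_T$ lies in $C_c^\infty(\Omega)$, and on $T$
$$v-\mathcal Ev=\sum_{T'\cap T\ne\emptyset}\theta_{T'}(v_T-\tilde v_{T'}).$$
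Along a path of bounded length, $v_T-\tilde v_{T'}$ telescopes into terms $\pm(v_{T^+}-v_{T^-})$ for interior faces and at most one term $v_{T^+}$ for a boundary face. By (2.3), each term is bounded by the contributions of that face and its adjacent elements to $\|v\|_h$. Summing over $T$ proves the claim. ∎

## 3 Inf-sup stability for discontinuous elements

### 3.1 Review of the second-order case

For $m=1$, the jump of $\pi u$ is one number per face. It is controlled by a quadratic test function with prescribed mean normal derivatives [19, 15]. The argument then concludes as in the next lemma, which we state for all $m$.

**Lemma 3.1** (stability criterion). *Let $W_h\subset V_h^k$ and $C_0\ge1$. Suppose that for every $u\in W_h$ there are $\varrho\ge0$ and $\varphi\in W_h$ such that, with $E:=\|D_h^mu\|$,*
$$\|u\|_h\le C_0(E+\varrho),\qquad\|\varphi\|_h\le C_0\varrho,\qquad\mathsf a_h(u,\varphi)\ge\varrho^2-C_0E\varrho .$$
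*Then $\beta(W_h)\ge1/(8C_0^4)$.*

*Proof.* Take $v=u+C_0^{-2}\varphi$. Then $\|v\|_h\le2C_0(E+\varrho)$, and
$$\mathsf a_h(u,v)\ge E^2+C_0^{-2}\varrho^2-C_0^{-1}E\varrho\ge\tfrac12(E^2+C_0^{-2}\varrho^2)\ge\frac{(E+\varrho)^2}{4C_0^2}.\qquad∎$$

For $m\ge2$, each jump of $\pi u$ is a polynomial. Its coefficients are paired with derivatives of orders $m,\dots,2m-1$ of a single test function, and at low degree these cannot be prescribed freely. We therefore determine exactly what each element fails to detect, and recover that part from nearby elements.

### 3.2 Two properties of the mesh

The mesh is *bipartite* if there are signs $\epsilon_T=\pm1$ that differ across every interior face. This means that no closed path has an odd number of steps. For cubic elements we use the *odd path condition*:

$(\mathrm O_N)$ every element lies on a closed path with an odd number of steps, at most $N$.

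Quartic elements need no additional assumption, because of the following lemma.

**Lemma 3.2** (barycenters do not lie near a hyperplane). *There are $N$ and $C$, depending only on $\Omega$ and $\sigma$, such that*
$$h_T|\nabla p|\le C\max_{T'\in\omega_N(T)}|p(x_{T'})|\qquad\forall\,T\in\mathcal T_h,\ p\in\mathcal P_1.$$

*Proof.* We may assume $|\nabla p|=1$. The oscillation of $p$ on an element $T'$ then lies between $h_{T'}/\sigma$ and $h_{T'}$. By the cone condition, there are $r_0,c_0>0$ depending only on $\Omega$ with the following property. From each point of $\Omega$, an open set of unit directions $e$ satisfies $|\nabla p\cdot e|>c_0$ and gives segments of length $r_0$ in $\Omega$. Call $T$ *small* if $3h_T<c_0r_0$.

Let $T$ be small. Suppose that $|p(x_{T'})|\le\delta h_T$ on $\omega_N(T)$, where $\delta:=1/(8(d+1)N\sigma)$. Adjacent elements of this patch share $d$ vertices, so the values of $p$ at their two remaining vertices differ by at most $2(d+1)\delta h_T$. Hence the maximum and minimum of $p$ on any $T'\in\omega_N(T)$ differ from those on $T$ by at most $h_T/(4\sigma)$. It follows that
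$$h_T/(2\sigma)\le h_{T'}\le2\sigma h_T,\qquad |p-p(x_T)|\le2h_T\ \text{ on }T'.$$

Take a segment of length $3h_T/c_0$ from $x_T$ in one of the directions $e$, chosen to avoid all simplices of codimension two. The elements that it crosses form a path without repetitions. At its endpoint $|p-p(x_T)|>3h_T$, so this path has more than $N$ steps. Thus $N+1$ elements of diameter at least $h_T/(2\sigma)$ lie in a ball of radius $(3/c_0+2\sigma)h_T$. Comparing volumes gives a contradiction once $N$ is large in terms of $d,\sigma,c_0$. This proves the claim for small elements.

The number of other elements is at most some $N_1(\Omega,\sigma)$. If a small element exists, every element is within $N_1$ steps of one, and we increase $N$ by $N_1$. Otherwise $\omega_{N_1}(T)$ is the whole mesh. The hat function $\lambda_z$ of an interior vertex $z$ then gives
$$\nabla p\int_\Omega\lambda_z=-\int_\Omega p\,\nabla\lambda_z=-\sum_{T'\ni z}|T'|\,p(x_{T'})\,\nabla\lambda_z|_{T'},$$
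which implies the claim. ∎

### 3.3 Inf-sup estimate

Let $T$ have vertices $z_0,\dots,z_d$ and barycentric coordinates $\lambda_0,\dots,\lambda_d$. Let $F_i$ be the face opposite $z_i$, with outward normal $n_i$. For $\boldsymbol q=(q_0,\dots,q_d)\in(\mathcal P_{m-1})^{d+1}$ define
$$L_T(v;\boldsymbol q):=\sum_{i=0}^d\int_{F_i}\mathsf B_{n_i}(v,q_i).$$
Given $q\in V_h^{m-1}$, put $q_i^T:=\frac12(q_T-q_{T'})$ if $F_i=T\cap T'$, and $q_i^T:=q_T$ if $F_i\subset\Gamma$. Since $D_h^mq=0$ and $\mathsf b_h(q,\cdot)=0$,
$$\mathsf a_h(q,v)=\mathsf b_h(v,q)=\sum_TL_T(v_T;\boldsymbol q^T),\qquad\|q\|_h^2\le C\sum_T\|\boldsymbol q^T\|_{m,T}^2.\tag{3.1}$$
We call $\boldsymbol q$ *diagonal* if all its entries are equal. For such $\boldsymbol q$, (1.4) gives
$$L_T(v;(p,\dots,p))=-((-\Delta)^mv,p)_T.\tag{3.2}$$

For a polynomial space $X$, let $Z(X)$ be the set of all $\boldsymbol q$ with $L_T(v;\boldsymbol q)=0$ for every $v\in X$. The next three lemmas compute $Z(X)$. Set
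$$k_*:=2m+d(m-1),\qquad k_b:=(2d+3)m-2.$$

**Lemma 3.3** (bubbles). $Z(\mathcal P_{k_b}\cap H_0^m(T))=\{0\}$.

*Proof.* Suppose $q_i\ne0$. Write $q_i=\lambda_i^rg$ with $0\le r\le m-1$ and $g|_{F_i}\not\equiv0$. Take
$$v:=\lambda_i^{2m-1-r}g\,\psi,\qquad\psi:=\prod_{j\ne i}\lambda_j^{2m}.$$
Then $v\in\mathcal P_{k_b}\cap H_0^m(T)$, and its derivatives of order below $2m$ vanish on all faces other than $F_i$. On $F_i$, the derivatives of $q_i$ of order below $r$ vanish, as do those of $v$ of order below $2m-1-r$. Only the term of index $r$ in $\mathsf B_{n_i}$ remains, and
$$L_T(v;\boldsymbol q)=\pm\,r!\,(2m-1-r)!\,|\nabla\lambda_i|^{2m-1}\int_{F_i}g^2\psi\ne0.\qquad∎$$

**Lemma 3.4** (general order). $Z(\mathcal P_k)=\{0\}$ *for* $k\ge k_*$.

*Proof.* Let $\boldsymbol q\in Z(\mathcal P_{k_*})$. Choose a unit vector $\xi$ for which the numbers $y_j:=\xi\cdot z_j$ are distinct. Consider the entire function
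$$\Phi(t):=L_T(e^{t\xi\cdot x};\boldsymbol q)=\sum_{i=0}^d(n_i\cdot\xi)\sum_{r=0}^{m-1}(-1)^{m-1-r}t^{2m-1-r}\int_{F_i}e^{t\xi\cdot x}\,\partial_\xi^rq_i .$$
Its Taylor coefficients are $L_T((\xi\cdot x)^l;\boldsymbol q)/l!$. Hence $\Phi(t)=O(t^{k_*+1})$ as $t\to0$.

For distinct numbers $\zeta_j$, the Hermite–Genocchi formula for divided differences states that
$$\int_{F_i}\exp\Big(\sum_{j\ne i}\zeta_j\lambda_j\Big)=(d-1)!\,|F_i|\sum_{j\ne i}e^{\zeta_j}\prod_{l\ne i,j}(\zeta_j-\zeta_l)^{-1}.$$
Differentiate it at most $s$ times in $\zeta$, and set $\zeta_j=ty_j$. This shows that, for $g\in\mathcal P_s$, the integral $\int_{F_i}e^{t\xi\cdot x}g$ is a linear combination of the functions $t^{-l}e^{ty_j}$ with $d-1\le l\le d-1+s$. Taking $g=\partial_\xi^rq_i$ and $s=m-1-r$, we obtain
$$G(t):=t^{d-m-1}\Phi(t)=\sum_{j=0}^dp_j(t)e^{ty_j}$$
with polynomials $p_j$ of degree at most $m-1$.

Thus $G$ solves the differential equation $\prod_j(\partial_t-y_j)^mG=0$, which has order $(d+1)m$. It also vanishes at $t=0$ to order at least $k_*+d-m=(d+1)m$. Therefore $G=0$, and $L_T((\xi\cdot x)^l;\boldsymbol q)=0$ for all $l$.

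The admissible directions $\xi$ are dense, and powers of linear forms span all polynomials. Lemma 3.3 now gives $\boldsymbol q=0$. ∎

For plates, cubics that vary only along an edge direction give a much stronger result.

**Lemma 3.5** (plates). *Let $m=2$. Then:*

1. *$Z(\mathcal P_3)$ consists of the diagonal tuples $(p,\dots,p)$;*
2. *$Z(\mathcal P_4)$ consists of the diagonal tuples with $p(x_T)=0$;*
3. *$Z(\mathcal P_k)=\{0\}$ for $k\ge5$.*

*Proof.* Fix $i\ne j$, and put
$$\xi:=\frac{z_j-z_i}{|z_j-z_i|},\qquad v_{ij}(x):=\tfrac16\big(\xi\cdot(x-x_{F_i})\big)^3 .$$
For affine $p$,
$$\mathsf B_n(v_{ij},p)=(n\cdot\xi)\big(\xi\cdot(x-x_{F_i})\,\partial_\xi p-p\big).$$
Since $|F_l|n_l=-d|T|\nabla\lambda_l$, we have $n_l\cdot\xi=0$ for $l\ne i,j$, and
$$|F_i|\,n_i\cdot\xi=-|F_j|\,n_j\cdot\xi=d|T|/|z_j-z_i|.$$
The two remaining integrands are affine, so they can be evaluated at the face barycenters. The difference $x_{F_i}-x_{F_j}=(z_j-z_i)/d$ is parallel to $\xi$. Hence
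$$\xi\cdot(x_{F_j}-x_{F_i})\,\partial_\xi q_j-q_j(x_{F_j})=-q_j(x_{F_i}),$$
and we obtain
$$L_T(v_{ij};\boldsymbol q)=\frac{d|T|}{|z_j-z_i|}\,(q_j-q_i)(x_{F_i}).\tag{3.3}$$

If $\boldsymbol q\in Z(\mathcal P_3)$, then (3.3) shows that all entries of $\boldsymbol q$ agree at each of the $d+1$ points $x_{F_i}$. These points are affinely independent, so $\boldsymbol q$ is diagonal. The three statements now follow from (3.2), because $\Delta^2$ maps $\mathcal P_3$, $\mathcal P_4$, $\mathcal P_5$ onto $\{0\}$, $\mathcal P_0$, $\mathcal P_1$, respectively. ∎

**Lemma 3.6** (scaling argument). *Let $X$ be one of the spaces in Lemmas 3.3–3.5, of degree at most $k_b$. Then*
$$\min_{\boldsymbol p\in Z(X)}\|\boldsymbol q-\boldsymbol p\|_{m,T}\le C\sup_{0\ne v\in X}\frac{L_T(v;\boldsymbol q)}{\|v\|_{m,T}}.$$

*Proof.* Both sides scale in the same way under similarities, so let $h_T=1$ and $x_T=0$. Written in barycentric coordinates, $X$ and $Z(X)$ do not depend on $T$. The form $L_T$ and the norms depend continuously on the vertices, which range over a compact set. On a fixed complement of $Z(X)$, the map $\boldsymbol q\mapsto L_T(\cdot;\boldsymbol q)$ is injective for every $T$. Its smallest singular value therefore has a positive lower bound. ∎

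We consider three cases:

- **(D1)** $k\ge k_*$;
- **(D2)** $m=2$ and $k\ge4$;
- **(D3)** $m=2$, $k=3$, and $(\mathrm O_N)$ holds. In this case constants may depend on $N$.

**Lemma 3.7** (a lifting). *Assume (D1), (D2) or (D3). For every $q\in V_h^{m-1}$ there is $\varphi\in V_h^{\min(k,k_b)}$ with*
$$\mathsf b_h(\varphi,q)=\|q\|_h^2,\qquad\|\varphi\|_h\le C\|q\|_h.\tag{3.4}$$
*If $k\ge k_b$, one can take $\varphi\in H_0^m(\Omega)$.*

*Proof.* Let $q\ne0$. Use $X=\mathcal P_{k_b}\cap H_0^m(T)$ if $k\ge k_b$, and $X=\mathcal P_k$ otherwise. Let $\varepsilon_T$ be the supremum in Lemma 3.6 for $\boldsymbol q=\boldsymbol q^T$, and put $\varepsilon^2:=\sum_T\varepsilon_T^2$. We claim that
$$\|q\|_h\le C\varepsilon.\tag{3.5}$$
If $Z(X)=\{0\}$, this follows from Lemma 3.6 and (3.1).

The remaining cases are $m=2$ with $k=3$ or $k=4$. By Lemmas 3.5 and 3.6 there are $p_T\in\mathcal P_1$ with
$$\|q_i^T-p_T\|_{2,T}\le C\varepsilon_T\quad\text{for all }i,$$
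and $p_T(x_T)=0$ if $k=4$. Adjacent elements $T,T'$ assign opposite polynomials to their common face. Hence (2.3) gives $\|p_T+p_{T'}\|_{2,T}\le C(\varepsilon_T+\varepsilon_{T'})$.

Take $N$ from $(\mathrm O_N)$ if $k=3$, and from Lemma 3.2 if $k=4$. Along a path of $l\le N$ steps from $T$ to $T'$ we obtain
$$\|p_T-(-1)^lp_{T'}\|_{2,T}\le C\bar\varepsilon_T,\qquad\bar\varepsilon_T:=\sum_{T''\in\omega_N(T)}\varepsilon_{T''}.\tag{3.6}$$
If $k=3$, an odd closed path gives $\|p_T\|_{2,T}\le C\bar\varepsilon_T$. If $k=4$, then $p_{T'}(x_{T'})=0$, and (3.6) yields
$$h_T^{d/2-2}|p_T(x_{T'})|\le C\bar\varepsilon_T\qquad\forall\,T'\in\omega_N(T).$$
Lemma 3.2 and $p_T(x_T)=0$ again give $\|p_T\|_{2,T}\le C\bar\varepsilon_T$. In both cases $\|\boldsymbol q^T\|_{2,T}\le C\bar\varepsilon_T$. The patches have bounded overlap, so (3.5) follows from (3.1).

Now choose $v_T\in X$ with $\|v_T\|_{m,T}=\varepsilon_T$ and $L_T(v_T;\boldsymbol q^T)=\varepsilon_T^2$. The assembled function $v$ satisfies $\mathsf b_h(v,q)=\varepsilon^2$ and $\|v\|_h\le C\varepsilon$. By (3.5), $\varphi:=\varepsilon^{-2}\|q\|_h^2\,v$ satisfies (3.4). ∎

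**Theorem 3.8** (inf-sup estimate). *Under (D1), (D2) or (D3), we have $\beta(V_h^k)\ge c>0$. The constant is independent of $k$ and depends on the mesh only through $\sigma$ and, in case (D3), $N$.*

*Proof.* Given $u\in V_h^k$, let $q:=\pi u$, $\varrho:=\|q\|_h$ and $E:=\|D_h^mu\|$. Take $\varphi$ from Lemma 3.7. By (2.1), $\|u-q\|_h\le CE$, and so $\|u\|_h\le C(E+\varrho)$. By (3.1) and (3.4),
$$\mathsf a_h(u,\varphi)=\varrho^2+(D_h^mu,D_h^m\varphi)+\mathsf b_h(\varphi,u-q)-\mathsf b_h(u-q,\varphi).$$
The second and third terms are bounded by $CE\varrho$, by (2.2) and because $\varphi$ has degree at most $k_b$. The last term has the same bound if $k<k_b$. It vanishes if $k\ge k_b$, since then $\varphi\in H_0^m(\Omega)$. Lemma 3.1 completes the proof. ∎

### 3.4 Failure at low degree

**Proposition 3.9** (singular cases).

1. *If $k\le2m-2$, then $\beta(V_h^k)=0$ on every mesh.*
2. *If $k=2m-1$, then $\beta(V_h^k)=0$ on every bipartite mesh.*
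3. *For $m=2$ and $k=3$, we have $\beta(V_h^3)=0$ if and only if the mesh is bipartite.*

*Proof.* If $q$ is piecewise constant, $\mathsf b_h(v,q)$ involves only derivatives of $v$ of order $2m-1$. This proves the first statement.

For the second, take $q_T=\epsilon_Tp$ with $0\ne p\in\mathcal P_{m-1}$. Every $\boldsymbol q^T$ is diagonal, and $\Delta^m\mathcal P_{2m-1}=\{0\}$. Hence $\mathsf a_h(q,\cdot)=0$ by (3.1) and (3.2).

Finally, a mesh that is not bipartite satisfies $(\mathrm O_N)$ for some $N$, so Theorem 3.8 applies. ∎

Every polytope has a shape-regular family of arbitrarily fine bipartite meshes. Indeed, a barycentric subdivision is bipartite: order the vertices of each small simplex by the dimension of the simplex whose barycenter they are, and let $\epsilon_T$ be the resulting orientation. We have therefore proved the following.

**Corollary 3.10** (sharp degree for plates). *For $m=2$ and any $d\ge2$, the discontinuous method is uniformly inf-sup stable on all shape-regular families of meshes with an interior vertex if and only if $k\ge4$.*

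## 4 Continuous elements for plates

Let $m=2$ and $S_h^k:=V_h^k\cap H_0^1(\Omega)$. On this space,
$$\mathsf b_h(v,w)=\sum_F\int_F\{\partial_{n_F}^2v\}[\partial_{n_F}w],$$
so (1.3) is the asymmetric $C^0$ interior penalty method with zero penalty. The test functions must now be continuous.

For $q\in S_h^1$, put $j_F:=[\partial_{n_F}q]$. Let $\mu_F:=\frac12|F|j_F$ on interior faces and $\mu_F:=|F|j_F$ on boundary faces. With $\mu_i:=\mu_{F_i}$ on each element,
$$\mathsf b_h(v,q)=\sum_T\ell_T(v),\qquad\ell_T(v):=\sum_{i=0}^d\frac{\mu_i}{|F_i|}\int_{F_i}\partial_{n_i}^2v,\qquad\|q\|_h^2\le C\sum_Fh_F^{-d}\mu_F^2.\tag{4.1}$$
We write $g_{ij}:=\nabla\lambda_i\cdot\nabla\lambda_j$, so that $\sum_jg_{ij}=0$. In the next two lemmas the $\mu_F$ are arbitrary numbers.

### 4.1 Local test functions

**Lemma 4.1** (one element). *If $\ell_T$ vanishes on $\mathcal P_{d+2}\cap H_0^1(T)$, then $\mu_0=\dots=\mu_d=0$.*

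*Proof.* If $v=\lambda_i\tilde v$, then $\partial_{n_i}^2v=2\nabla\lambda_i\cdot\nabla\tilde v$ on $F_i$. A monomial $\lambda^\alpha$ with $|\alpha|=d$ and $\alpha_i=0$ has mean $\alpha!\,\kappa$ over $F_i$, where $\kappa:=(d-1)!/(2d-1)!$. For $v=\lambda_j\prod_l\lambda_l$, the mean of $\partial_{n_i}^2v$ over $F_i$ is therefore $2\kappa g_{ii}$ if $i=j$, and $-4\kappa g_{ii}$ otherwise. Thus
$$\ell_T\Big(\lambda_j\prod_l\lambda_l\Big)=2\kappa\Big(3g_{jj}\mu_j-2\sum_ig_{ii}\mu_i\Big).$$
The matrix $3I-2\mathbf 1\mathbf 1^\top$ has eigenvalues $3$ and $1-2d$, so it is invertible. ∎

For $d=2$, *red refinement* divides a triangle $K$ at its edge midpoints into a central triangle and three corner triangles.

**Lemma 4.2** (a red patch). *Let $\omega$ be the union of the central triangle and those corner triangles that lie at a non-obtuse vertex of $K$. Suppose that $\sum_{T\subset\omega}\ell_T$ vanishes on all continuous piecewise cubics on $\omega$ with zero boundary values. Then $\mu_F=0$ for all edges in $\omega$.*

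*Proof.* Let $T$ be the central triangle, scaled so that $|T|=\frac12$. Let $\gamma_l$ be the cotangent of its angle at $z_l$. For $\{i,j,l\}=\{0,1,2\}$,
$$g_{ij}=-\gamma_l,\qquad g_{ll}=\gamma_i+\gamma_j,\qquad\gamma_0\gamma_1+\gamma_1\gamma_2+\gamma_0\gamma_2=1.$$
Evaluating Hessians at the edge midpoints gives
$$\begin{aligned}
\ell_T(\lambda_0\lambda_1\lambda_2)&=-g_{00}\mu_0-g_{11}\mu_1-g_{22}\mu_2,\\
\ell_T(\lambda_i\lambda_j)&=-2\gamma_l(\mu_i+\mu_j)+\frac{2\gamma_i\gamma_j}{\gamma_i+\gamma_j}\,\mu_l,\\
\ell_T(\lambda_i\lambda_j(\lambda_i-\lambda_j))&=(g_{ii}+2\gamma_l)\mu_i-(g_{jj}+2\gamma_l)\mu_j+(\gamma_j-\gamma_i)\mu_l.
\end{aligned}\tag{4.2}$$

The corner triangle $T'$ across $F_l$ is the reflection of $T$ in the midpoint of $F_l$. It belongs to $\omega$ exactly when $\gamma_l\ge0$, which we now assume. Label $T'$ by this reflection. Then (4.2) holds on $T'$ with values $\mu'_i,\mu'_j$ and $\mu_l'=\mu_l$. On $F_l$ we have $\lambda_i'=\lambda_j$ and $\lambda_j'=\lambda_i$.

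Test with the two cubic bubbles, and with the continuous function equal to $\lambda_i\lambda_j(\lambda_i-\lambda_j)$ on $T$ and to $-\lambda_i'\lambda_j'(\lambda_i'-\lambda_j')$ on $T'$. For $\delta:=\mu-\mu'$ this gives
$$g_{ii}\delta_i+g_{jj}\delta_j=0,\qquad(g_{ii}+2\gamma_l)\delta_i-(g_{jj}+2\gamma_l)\delta_j=0.$$
Since $\gamma_l\ge0$, it follows that $\mu'=\mu$. The quadratic bubble of the edge $F_l$ then gives $\ell_T(\lambda_i\lambda_j)=0$. With $M:=\mu_0+\mu_1+\mu_2$, this reads
$$\mu_l=\gamma_l(\gamma_i+\gamma_j)M.\tag{4.3}$$

If all $\gamma_l\ge0$, summing (4.3) gives $M=2M$. Otherwise, say $\gamma_2<0$. Then (4.3) holds for $l=0,1$, and consequently $\mu_2=-\gamma_0\gamma_1M$. The first line of (4.2) gives
$$\gamma_2(1+3\gamma_0\gamma_1)M=0.$$
In both cases $M=0$. Hence $\mu=0$ on $T$ and on the corner triangles in $\omega$. ∎

### 4.2 Inf-sup estimate

**Theorem 4.3** (continuous elements). *We have $\beta(S_h^k)\ge c>0$, independently of $h$ and $k$, in each of the following cases:*

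1. *$k\ge d+2$;*
2. *$d=2$, $k=3$, and $\mathcal T_h$ is the red refinement of a triangulation.*

*Proof.* If $k\ge k_b$, the lifting of Lemma 3.7 belongs to $S_h^k$, and the proof of Theorem 3.8 applies.

Let $k<k_b$ and $u\in S_h^k$. Its nodal interpolant $q\in S_h^1$ satisfies $\|u-q\|_h\le C\|D_h^2u\|$. It suffices to find $v\in S_h^k$ and $\varepsilon\ge0$ with
$$\mathsf b_h(v,q)=\varepsilon^2,\qquad\|v\|_h\le C\varepsilon,\qquad\|q\|_h\le C\varepsilon.\tag{4.4}$$
Indeed, a multiple of $v$ then satisfies (3.4), and we conclude as in Theorem 3.8 with this $q$ in place of $\pi u$.

In the first case, Lemma 4.1 and the compactness argument of Lemma 3.6 give $v_T\in\mathcal P_{d+2}\cap H_0^1(T)$ with
$$\ell_T(v_T)=h_T^{-d}\sum_i\mu_i^2,\qquad\|v_T\|_{2,T}^2\le C\ell_T(v_T).$$
Their sum satisfies (4.4), by (4.1).

In the second case, Lemma 4.2 gives an injective linear map for every shape of a coarse triangle $K$. Injectivity persists for nearby shapes, with the same choice of corner triangles. By compactness, each $K$ therefore contains a patch $\omega_K$, made of the central triangle and at least two corner triangles, and there is $v_K\in S_h^3$ supported in $\omega_K$ with
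$$\mathsf b_h(v_K,q)=\varepsilon_K^2:=\sum_{F\subset\omega_K}h_F^{-2}\mu_F^2,\qquad\sum_{T\subset\omega_K}\|v_K\|_{2,T}^2\le C\varepsilon_K^2 .$$
Take $v:=\sum_Kv_K$ and $\varepsilon^2:=\sum_K\varepsilon_K^2$. Only the last inequality in (4.4) remains to be shown.

An edge $F\subset K$ that is not in $\omega_K$ is one half of a coarse edge, whose other half $F'$ lies in $\omega_K$. Comparing the gradients of $q$ around the midpoint $z$ of that coarse edge gives
$$|j_F|\le|j_{F'}|+\sum_{F''}|j_{F''}|.$$
Here $F''$ runs over the at most four edges of central triangles that contain $z$. All these edges are counted in $\varepsilon$, so (4.1) gives $\|q\|_h\le C\varepsilon$. ∎

The next result shows that degree three is the exact threshold on red-refined meshes.

**Proposition 4.4** (failure of quadratics). *Divide the unit square into squares of side $s$, and cut them along parallel diagonals. Then $\beta(S_h^2)\le Cs^{1/2}$.*

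*Proof.* Let $q\in S_h^1$ have the value $(-1)^l$ at the interior vertices of height $ls$. For small $s$, we have $\|q\|_h\ge cs^{-2}$. At distance more than $2s$ from $\Gamma$, the jumps $j_F$ vanish except on horizontal edges, where they equal $4(-1)^l/s$.

Write $v\in S_h^2$ as a piecewise linear function plus $\sum_Ec_E\psi_E$. Here $\psi_E$ is the product of the two hat functions of the interior edge $E$. Then $\sum_Ec_E^2\le Cs^2\|D_h^2v\|^2$.

Let $E$ be at distance more than $4s$ from $\Gamma$. Every triangle has one vertical edge and one horizontal edge. If $E$ is not vertical, then $\partial_{x_2}^2\psi_E=0$ on every triangle. If $E$ is vertical, then $\partial_{x_2}^2\psi_E=-2/s^2$ on its two triangles, whose horizontal edges carry opposite jumps. In both cases $\mathsf b_h(\psi_E,q)=0$.

Each of the remaining $O(1/s)$ edges satisfies $|\mathsf b_h(\psi_E,q)|\le Cs^{-2}$. The Cauchy–Schwarz inequality gives $|\mathsf a_h(q,v)|\le Cs^{-3/2}\|v\|_h$, and the claim follows. ∎

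## 5 Nitsche's method for conforming elements

Let $m$ be arbitrary again. In this section the meshes are quasi-uniform, and $\Sigma_h\subset V_h^k\cap H^m(\Omega)$ is a space without boundary conditions. Only boundary faces then contribute to $\mathsf b_h$.

We assume that there are a constant $A\ge1$ and linear maps $I_h:C^\infty(\mathbb R^d)\to\Sigma_h$ such that, for every $T$,
$$\|D^j(\phi-I_h\phi)\|_{L^\infty(T)}\le Ah^{2m-j}\|D^{2m}\phi\|_{L^\infty(B(x_T,Ah))},\qquad0\le j\le2m-1.\tag{5.1}$$
This is the usual estimate for a stable local operator that reproduces $\mathcal P_{2m-1}$. For $m=2$ it holds for the Argyris, Bell and Hsieh–Clough–Tocher elements, the last on the split mesh. Constants in this section may depend on $k$, $A$ and the quasi-uniformity.

### 5.1 A smooth lifting

**Lemma 5.1** (boundary lifting). *There is $H_0>0$ with the following property. Let $y\in\Gamma$, $H\le H_0$, $p\in\mathcal P_{m-1}$, and $\varrho:=H^{-m}\|p\|_{B(y,H)}$. Then some $\phi\in C_c^\infty(B(y,H))$ satisfies*
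$$\int_\Gamma\mathsf B_n(\phi,p)\ge\varrho^2,\qquad|D^j\phi|\le C\varrho H^{m-d/2-j}\quad(0\le j\le2m).$$

*Proof.* Rescale to the unit ball $B$, and normalize $\|p\|_B=1$. Let $\chi$ be the indicator function of the rescaled domain. By (1.4), the boundary integral equals $-\int_B\chi p\,(-\Delta)^m\phi$.

Since $\Omega$ is Lipschitz, there are $H_0,c>0$ such that $\chi$ belongs to the following set $\mathcal K$. It consists of the functions $0\le\chi\le1$ that equal one on some ball of radius $c$ in $B$ and zero on another. This set is weak-$*$ compact in $L^\infty(B)$.

For $\chi\in\mathcal K$, the function $\chi p$ cannot solve $\Delta^m(\chi p)=0$ in $B$ in the sense of distributions. If it did, it would be real analytic. As it vanishes on a ball, it would vanish identically, forcing $p=0$. Hence some $\phi\in C_c^\infty(B)$ satisfies $-\int_B\chi p\,(-\Delta)^m\phi>1$.

This inequality persists in a neighborhood of $(\chi,p)$. By compactness, finitely many functions $\phi$ suffice for all pairs, and their derivatives have a common bound. ∎

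### 5.2 Inf-sup estimate

**Theorem 5.2** (conforming elements). *Under (5.1), there are $h_0,c>0$ such that $\beta(\Sigma_h)\ge c$ for $h\le h_0$. In contrast, $\beta(\Sigma_h)=0$ for every space of total degree $k\le2m-2$ that contains the constants.*

*Proof.* The second statement holds because $\mathsf a_h(1,\cdot)=0$ on such a space.

For the first, put $H:=Nh$, where $N>A+1$ will be fixed below, and assume $H\le H_0$. Choose a maximal set of points $y_l\in\Gamma$ with mutual distances at least $4H$. The balls $B(y_l,2H)$ are disjoint. The balls $B_l:=B(y_l,4H)$ cover $\Gamma$ and have bounded overlap.

Let $u\in\Sigma_h$ and $E:=\|D^mu\|$. By [20, Chapter VI], there is a bounded extension operator $H^m(\Omega)\to H^m(\mathbb R^d)$. Apply it to $u$ minus its $L^2(\Omega)$ projection onto $\mathcal P_{m-1}$, and add this projection back. This gives an extension $\tilde u$ with $\|D^m\tilde u\|_{\mathbb R^d}\le CE$.

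Let $p_l$ be the $L^2(B_l)$ projection of $\tilde u$ onto $\mathcal P_{m-1}$. Since $\Gamma$ lies in finitely many hyperplanes, the Poincaré and trace inequalities on the balls $B_l$ give
$$\sum_l\sum_{r<m}H^{2(r-m)+1}\|D^r(u-p_l)\|_{\Gamma\cap B_l}^2\le CE^2.\tag{5.2}$$

Let $\varrho_l$ and $\phi_l$ be given by Lemma 5.1 for $y_l$ and $p_l$. By (5.1), $I_h\phi_l$ is supported in $B(y_l,2H)$. Moreover, with constants independent of $N$,
$$|D^j(\phi_l-I_h\phi_l)|\le CN^{-1}\varrho_lH^{m-d/2-j},\qquad|D^rp_l|\le C\varrho_lH^{m-d/2-r}\ \text{ on }B_l,$$
for $j\le2m-1$ and $r<m$. Since $|\Gamma\cap B_l|\le CH^{d-1}$, we obtain
$$\int_\Gamma\mathsf B_n(I_h\phi_l,p_l)\ge(1-C/N)\varrho_l^2.$$
Fix $N$ so that $C/N\le\frac12$, and put $h_0:=H_0/N$. From now on $H$ is comparable to $h$.

Set $\varphi:=2\sum_lI_h\phi_l$ and $\varrho^2:=\sum_l\varrho_l^2$. The pointwise bounds and (5.2) give
$$\|\varphi\|_h\le C\varrho,\qquad\|u\|_h\le C(E+\varrho),$$
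$$\mathsf b_h(\varphi,u)\ge\varrho^2+2\sum_l\int_\Gamma\mathsf B_n(I_h\phi_l,u-p_l)\ge\varrho^2-CE\varrho.$$
By (2.2), the other two terms of $\mathsf a_h(u,\varphi)$ are bounded by $CE\varrho$. Lemma 3.1 completes the proof. ∎

**Remark 5.3** (splines). This proof and those of Lemma 2.2 and Section 6 also apply to quasi-uniform tensor grids on a box, with multilinear hat functions in Lemma 2.2. They thus cover tensor-product splines of class $C^{m-1}$ and coordinate degree at least $2m-1$, whose standard quasi-interpolants satisfy (5.1).

## 6 A priori error estimates

The solution of (1.1) need not be regular enough to be inserted into the first argument of $\mathsf b_h$. We avoid doing so by estimating a residual, as in [12].

Let $f_h$ be the $L^2$ projection of $f$ onto $V_h^k$. For $w\in V_h^k$ define
$$\mathrm{osc}^2:=\sum_Th_T^{2m}\|f-f_h\|_T^2,$$
$$R(w)^2:=\sum_Th_T^{2m}\|f-(-\Delta)^mw\|_T^2+\sum_{F\not\subset\Gamma}\sum_{j=m}^{2m-1}h_F^{2(j-m)+1}\|[D^jw]\|_F^2 .$$

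**Lemma 6.1** (residual bound). *For every $w\in V_h^k$, we have $R(w)\le C_k(\|u-w\|_h+\mathrm{osc})$.*

*Proof.* For an interior face $F$, choose a ball $B$ of radius $ch_F$ centered at $x_F$, whose two halves lie in the two adjacent elements. Rescale it to the unit ball.

Consider pairs $(w,g)$ of functions that are polynomials of degree at most $k$ on each half. On this finite-dimensional space define the seminorms
$$N_1:=\sum_{r<m}\|[D^rw]\|_{F\cap B}+\sup_{0\ne\phi\in C_c^\infty(B)}\frac{(g,\phi)_B-(D_h^mw,D^m\phi)_B}{\|D^m\phi\|_B},$$
$$N_2:=\|g-(-\Delta_h)^mw\|_B+\sum_{j=m}^{2m-1}\|[D^jw]\|_{F\cap B}.$$
If $N_1=0$, then $w\in H^m(B)$ solves $(-\Delta)^mw=g\in L^2(B)$ weakly. Interior regularity gives $w\in H^{2m}_{\rm loc}(B)$, and so $N_2=0$. Therefore $N_2\le C_kN_1$.

Return to the original scale and take $g=f_h$. By (1.1), the numerator in $N_1$ equals
$$(f_h-f,\phi)+(D_h^m(u-w),D^m\phi).$$
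Also $[D^rw]=-[D^r(u-w)]$ for $r<m$. Thus $N_1$, suitably scaled, is bounded by the local contributions to $\|u-w\|_h$ and $\mathrm{osc}$.

Norms of polynomials on the half-balls and on $F\cap B$ control their norms on the two elements and on $F$. Every element has an interior face, so summation over $F$ and the triangle inequality prove the claim. ∎

**Theorem 6.2** (quasi-optimality). *Let $W_h\subset V_h^k$ satisfy $\beta:=\beta(W_h)>0$. Then (1.3) has a unique solution, and*
$$\|u-u_h\|_h\le C_k(1+\beta^{-1})\Big(\inf_{w\in W_h}\|u-w\|_h+\mathrm{osc}\Big).$$

*Proof.* The linear system is square and injective, so it has a unique solution. Fix $w\in W_h$. For piecewise $H^m$ functions $v$, put
$$\mathsf r(v):=(f,v)-(D_h^mw,D_h^mv)+\mathsf b_h(w,v).$$
Applying (1.4) on each element gives
$$\mathsf r(v)=\sum_T(f-(-\Delta)^mw,v)_T-\sum_{F\not\subset\Gamma}\int_F\mathsf B_{n_F}([w],\{v\}).$$
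By the trace inequality,
$$|\mathsf r(v)|\le CR(w)\Big(\sum_T\|v\|_{m,T}^2\Big)^{1/2}.$$
For $v\in H_0^m(\Omega)$, (1.1) also gives $\mathsf r(v)=(D_h^m(u-w),D^mv)$.

Split $v\in W_h$ as $\mathcal Ev+(v-\mathcal Ev)$. Lemmas 2.2 and 6.1 yield
$$|\mathsf r(v)|\le C_k(\|u-w\|_h+\mathrm{osc})\|v\|_h .$$
Since $\mathsf b_h(v,u)=0$, we have
$$\mathsf a_h(u_h-w,v)=\mathsf r(v)+\mathsf b_h(v,u-w).$$
The last term is bounded by (2.2). The inf-sup estimate for $u_h-w$ and the triangle inequality finish the proof. ∎

**Corollary 6.3** (convergence rates). *In the settings of Theorems 3.8 and 4.3, let $u\in H^s(\Omega)$ with $m\le s\le k+1$. Then*
$$\|u-u_h\|_h\le C_kh^{s-m}\big(\|u\|_{H^s(\Omega)}+\|f\|\big).$$

*Proof.* Elementwise projection onto $V_h^k$, or Scott–Zhang interpolation onto $S_h^k$, bounds the infimum in Theorem 6.2 by $C_kh^{s-m}\|u\|_{H^s(\Omega)}$; see [3] and (2.1). If $s\le2m$, use $\mathrm{osc}\le h^m\|f\|$. If $s>2m$, then $f=(-\Delta)^mu\in H^{s-2m}(\Omega)$, and $\mathrm{osc}\le C_kh^{s-m}\|u\|_{H^s(\Omega)}$. ∎

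Theorem 6.2 applies equally to the conforming spaces of Theorem 5.2.

## 7 Concluding remarks

The asymmetric method (1.3) needs no penalty at any order $2m$ once the degree is large enough. We have found the exact degree threshold for discontinuous plate elements in every dimension, for continuous plate elements on red-refined triangulations, and for conforming elements of every order on fine quasi-uniform meshes.

Three questions are not settled here.

- For discontinuous elements with $m\ge3$, we only locate the threshold between $2m$ and $2m+d(m-1)$.
- For continuous plate elements, the degrees $3\le k\le d+1$ remain open on general meshes.
- The inf-sup constants in Sections 3 and 4 are independent of $k$, but we have not tracked the dependence of the error constant on $k$.

Our proofs also rely on the full tensor $D^m$ in the volume term. They do not cover the plate formulation with $(\Delta_hu,\Delta_hv)$, whose kernel contains all piecewise harmonic polynomials.
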